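# Information loss without continuity: Shannon entropy, Fisher information and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez, Fritz and Leinster proved that a nonnegative, functorial, convex-linear and continuous measure of information loss is a multiple of the loss of Shannon entropy. We delete the continuity axiom and determine all solutions. Each is a Shannon loss plus a loss of Fisher information, taken with respect to a derivation of the field of probabilities. The same description holds when nonnegativity is weakened to a lower bound on a set of positive measure. It also holds approximately, with an error of optimal order, when the two algebraic axioms hold approximately. In particular, we determine all nonnegative information functions and prove that the fundamental equation of information is Hyers–Ulam stable, answering a question of Székelyhidi.

## 1. Introduction

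### 1.1 Setting

Let $K$ be a subfield of $\mathbb R$ and put $K_+=K\cap(0,\infty)$. Let $\mathrm{FinProb}_K$ be the category of finite probability spaces with probabilities in $K$, and measure-preserving maps. The case $K=\mathbb R$ is the category $\mathrm{FinProb}$ of [BFL]. As there, $\lambda p\oplus(1-\lambda)q$ is the weighted disjoint union, and likewise for morphisms.

A **loss** is a real-valued function $F$ on morphisms that vanishes on isomorphisms and satisfies

- **(F1)** $F(f\circ g)=F(f)+F(g)$;
- **(F2)** $F(\lambda f\oplus(1-\lambda)g)=\lambda F(f)+(1-\lambda)F(g)$ for $\lambda\in K\cap[0,1]$.

If $F\ge0$, vanishing on isomorphisms follows from (F1). We write
$$I(p)=F\big(p\to(1)\big),\qquad h(x)=I(x,1-x).$$
Shannon entropy is $H(p)=-\sum p_i\ln p_i$, and $S(x)=H(x,1-x)$. A **Shannon loss** is one of the form $F(f\colon p\to q)=c(H(p)-H(q))$.

The function $h$ of any loss satisfies the *fundamental equation of information*
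$$h(x)+(1-x)\,h\Big(\frac y{1-x}\Big)=h(y)+(1-y)\,h\Big(\frac x{1-y}\Big)\qquad(x,y>0,\ x+y<1).\tag{1}$$
For $K=\mathbb R$, the functions $h$ of losses with $h(1/2)=1$ are exactly the *information functions* of [AD].

### 1.2 Previous results

The main theorem of [BFL] says that every continuous nonnegative loss on $\mathrm{FinProb}$ is a Shannon loss; see also [Lei]. The strongest refinements known to me come from the theory of (1), surveyed in [GM2].

**Weaker regularity.** It suffices that $h$ be measurable (Lee [Lee]), or bounded on both sides on a set of positive measure (Diderrich [Di]).

**Nonnegativity alone.** Suppose $h\ge0$, and put $c=h(1/2)/\ln2$.

- Daróczy and Kátai [DK] proved that $h=cS$ at rational points.
- Daróczy and Maksa [DM] proved that $h\ge cS$. They also found the non-Shannon solutions $cS(x)+d(x)^2/(x(1-x))$, where $d\colon\mathbb R\to\mathbb R$ is a nonzero derivation.
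- Lawrence, Mess and Zorzitto [LMZ] recast the problem in terms of "near-derivations". Maksa [M1] expressed these through additive and biadditive functions subject to further conditions.
- The set $\{h=cS\}$, introduced by Lawrence [La], was shown in [GM1] to be the intersection of $[0,1]$ with a field containing the real algebraic numbers of degree at most 3. Whether it contains all algebraic points of $[0,1]$ is Open Problem 1 of [GM2]. (The bibliography of [LMZ] announces a manuscript of Lawrence on algebraic extensions, which I have not seen.)

**Stability.** The Tsallis analogues of (1), of degree different from 1, are Hyers–Ulam stable [M2, G1]. Székelyhidi asked whether (1) itself is stable. There is a partial result in [Mo]. The question is recorded as open in [G2], and I know of no later solution.

### 1.3 New results

A **derivation** $d\colon K\to\mathcal H$, with values in a real Hilbert space, is an additive map satisfying $d(xy)=x\,dy+y\,dx$. It vanishes on $\mathbb Q$. Define
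$$\Phi_d(p)=\sum_{p_i>0}\frac{\|dp_i\|^2}{p_i},\qquad I_{c,d}=cH+\Phi_d,\qquad F_{c,d}(f\colon p\to q)=I_{c,d}(p)-I_{c,d}(q).$$

**Theorem A (classification).** *For every subfield $K\subseteq\mathbb R$, the maps from morphisms of $\mathrm{FinProb}_K$ to $[0,\infty)$ satisfying (F1) and (F2) are exactly the $F_{c,d}$ with $c\ge0$ and $d$ a derivation. The constant $c$ and the form $\langle dx,dy\rangle$ are uniquely determined.*

For example, a distribution over $K=\mathbb Q(\pi)$ is the value at $\theta=\pi$ of a unique rational family $p(\theta)$. Here $\Phi_d$ is a nonnegative multiple of the ordinary Fisher information $\sum p_i'(\pi)^2/p_i(\pi)$. Over this field, the nonnegative losses form a two-dimensional cone spanned by Shannon entropy and Fisher information.

**Corollary 1.** *Let $F=F_{c,d}$ be a nonnegative loss.*

1. *$I(p)=cH(p)$ if and only if every $p_i$ lies in $\ker d$. The possible kernels are exactly the subfields that are algebraically closed in $K$.*
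2. *Let $A\subseteq K\cap(0,1)$. The condition "$h=cS$ on $A$" forces $F$ to be a Shannon loss if and only if $K$ is algebraic over $\mathbb Q(A)$. In particular, continuity is redundant exactly when $K$ is algebraic over $\mathbb Q$.*
3. *$F$ is a Shannon loss if and only if $y\,h(y)\to0$ as $y\to0^+$.*

Part 1 answers Open Problem 1 of [GM2] affirmatively. Part 3 contains the theorem of [BFL].

Call $A\subseteq(0,1)$ **large** if it is measurable with positive measure, or is nonmeagre and has the Baire property.

**Theorem B (one-sided bounds).** *Let $F$ be a real-valued loss on $\mathrm{FinProb}$. Then $h$ is bounded below on some large set if and only if $F=F_{c,d}$ for some $c\in\mathbb R$ and some derivation $d$. If $h$ is also bounded above on some large set, then $d=0$.*

This extends Diderrich's theorem from two-sided to one-sided bounds.

**Theorem C (stability).**

1. *Suppose that $h\colon(0,1)\to\mathbb R$ satisfies (1) with error at most $\varepsilon$ for all admissible $x,y$. Then some exact solution $h_0$ of (1) satisfies $|h-h_0|\le208\,\varepsilon$.*
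2. *There is an absolute constant $C$ with the following property. If a map $F\ge0$ on morphisms of $\mathrm{FinProb}$ satisfies (F1) and (F2) with errors at most $\varepsilon$, then there are $c\ge0$ and a derivation $d$ such that*
$$|F(f)-F_{c,d}(f)|\le C\varepsilon\,(1+H(p))\qquad\text{for all }f\colon p\to q.$$
*If $h$ is bounded on a large set, then $d=0$. The factor $1+H(p)$ cannot be replaced by a function that is $o(H(p))$ as $H(p)\to\infty$, even for continuous $F$.*

Part 1 answers Székelyhidi's question. We use the axiom of choice freely.

## 2. Preliminaries

The material in this section is standard.

Let $F$ be a loss. By (F1), $F(f\colon p\to q)=I(p)-I(q)$. Hence $I$ is invariant under isomorphism, and $I((1))=0$. Applying (F2) to maps onto a point gives
$$I(\lambda p\oplus(1-\lambda)q)=h(\lambda)+\lambda I(p)+(1-\lambda)I(q).\tag{2}$$
Conversely, an isomorphism-invariant $I$ with $I((1))=0$ that satisfies (2) defines a loss.

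Computing $I(\frac12,\frac12,0)$ in two ways gives $h(1)+h(\frac12)=h(\frac12)+\frac12h(1)$. So $h(1)=0$, and points of probability zero may be deleted. Induction now gives the chain rule
$$I\Big(\bigoplus_ip_i\,q(i)\Big)=I(p)+\sum_ip_i\,I(q(i)).\tag{3}$$
Thus $I(p\otimes q)=I(p)+I(q)$, and the conditions $F\ge0$, $I\ge0$ and $h\ge0$ are equivalent.

For $x,y\in K_+$ put
$$\Delta(x,y)=(x+y)\,h\Big(\frac x{x+y}\Big).\tag{4}$$
This function is symmetric. It is *homogeneous*, meaning that $\Delta(sx,sy)=s\Delta(x,y)$ for $s\in K_+$. Computing $I$ on three-point spaces in different ways gives (1), and shows that $\Delta$ is a *cocycle*:
$$\partial\Delta(x,y,z):=\Delta(y,z)-\Delta(x+y,z)+\Delta(x,y+z)-\Delta(x,y)=0.$$

Call $\varphi\colon K_+\to\mathbb R$ **Leibniz** if $\varphi(xy)=x\varphi(y)+y\varphi(x)$. We set $\varphi(0)=0$.

**Lemma 2** (Jessen–Karpf–Thorup [JKT]). *Every symmetric homogeneous cocycle $\Delta\colon K_+^2\to\mathbb R$ has the form $\Delta(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)$ with $\varphi$ Leibniz.*

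*Proof.* On $K_+\times\mathbb R$ define
$$(x,a)+(y,b)=(x+y,\ a+b-\Delta(x,y)),\qquad(x,a)(y,b)=(xy,\ xb+ya).$$
The hypotheses make these operations commutative, associative and distributive, with cancellative addition. Let $\mathcal R$ be the ring of formal differences.

The first coordinate gives a surjection $\mathcal R\to K$. Its kernel consists of the elements $(x,a)-(x,b)$ and has square zero. Its fibre over $x\in K_+$ is $\{x\}\times\mathbb R$. Thus $\mathcal R$ is a complete local ring containing $\mathbb Q$, with residue field $K$. For every such ring, the residue map has a section that is a ring homomorphism (Cohen's theorem, [Mat, Theorem 28.3]). On $K_+$ the section has the form $x\mapsto(x,\varphi(x))$, and this $\varphi$ is as required. ∎

For Leibniz $\varphi$, the function $\sum_i\varphi(p_i)$ satisfies (2). Since $h$ determines $I$, losses correspond exactly to the functions
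$$I(p)=\sum_i\varphi(p_i),\qquad\varphi\text{ Leibniz}.\tag{5}$$

**Lemma 3.** *Let $M\ge0$, and let $E$ be a real function on finite probability spaces. Suppose that $E\ge-M$ on one-point spaces, and that*
$$E(r)\ge\lambda E(p)+(1-\lambda)E(q)-M\quad\text{whenever }r\cong\lambda p\oplus(1-\lambda)q.$$
*Then $E(p)\ge-M(3+H(p)/\ln2)$ for all $p$.*

*Proof.* One application of the hypothesis, with $\lambda=1$, removes all points of probability zero at cost $M$. By Kraft's inequality [CT], the remaining points are the leaves of a binary tree with depths $n_i\le\lceil\log_2(1/p_i)\rceil$. We may assume that every internal vertex has two children. Induction on the tree bounds the remaining cost by $M(1+\sum p_in_i)\le M(2+H(p)/\ln2)$. ∎

## 3. Proof of Theorem A

### Sufficiency and uniqueness

Since $\sum_idp_i=d1=0$, for $\lambda>0$ we have
$$\sum_{p_i>0}\frac{\|d(\lambda p_i)\|^2}{\lambda p_i}=\sum_{p_i>0}\frac{\|\lambda\,dp_i+p_i\,d\lambda\|^2}{\lambda p_i}=\lambda\Phi_d(p)+\frac{\|d\lambda\|^2}{\lambda}.$$
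Hence $\Phi_d$ satisfies (2). So $F_{c,d}$ is a loss, and it is nonnegative if $c\ge0$. Its binary function is
$$h(x)=cS(x)+\frac{\|dx\|^2}{x(1-x)}\qquad(0<x<1).\tag{6}$$
The value $h(1/2)$ determines $c$. Then (6) and $d(x+1)=dx$ determine $\|dx\|$ on $K$, and polarization determines $\langle dx,dy\rangle$.

For necessity, let $F\ge0$ be a loss. Step 1 below reproves results of [DK, DM], and Step 2 follows the approach of [LMZ, M1]. Steps 3 and 4 are the new part. Step 3 is modelled on the treatment of conditionally positive functionals in Lévy–Khintchine theory.

### Step 1: remove the Shannon part

Let $u(n)$ be the value of $I$ on the uniform $n$-point space. Then $u(mn)=u(m)+u(n)$. Split $N$ points into $\lfloor N/M\rfloor$ blocks of size $M$ and some singletons. By (3),
$$u(N)\ge(1-M/N)\,u(M).$$
Given integers $a,b\ge2$ and $0<\theta<\ln a/\ln b$, take $N=a^k$ and $M=b^{\lfloor\theta k\rfloor}$. Dividing by $k$ and letting $k\to\infty$ gives $u(a)\ge\theta u(b)$. Hence $u(a)/\ln a\ge u(b)/\ln b$. By symmetry, $u(n)=c\ln n$ for some $c\ge0$.

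Let $p$ have $m$ points, and let $\tau_n$ be the law of the vector of counts in $n$ independent samples from $p$. Conditional on these counts, $p^{\otimes n}$ is uniform. Applying (3) to $I$ and to $H$ therefore gives
$$nI(p)-I(\tau_n)=c\big(nH(p)-H(\tau_n)\big).$$
Here $I(\tau_n)\ge0$ and $H(\tau_n)\le m\ln(n+1)$. Letting $n\to\infty$ gives $I(p)\ge cH(p)$.

Replace $I$ by $I-cH$, which is nonnegative and vanishes on uniform spaces. It remains to show that $I=\Phi_d$ for some $d$. Write $I$ as in (5). Then $\varphi(1/n)=0$ for all $n$, so $\varphi$ vanishes on $\mathbb Q_+$. Together with $\Delta\ge0$, this gives
$$\varphi(rx)=r\varphi(x),\qquad\varphi(x+y)\le\varphi(x)+\varphi(y)\qquad(r\in\mathbb Q_+,\ x,y\in K_+).\tag{7}$$

### Step 2: construct $d$

Let $x\in K$. By (7), $\varphi(x+r)$ is nonincreasing in the rational variable $r>-x$. It is bounded below by $-\varphi(s-x)$ for any fixed rational $s>x$. Thus
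$$\alpha(x)=\lim_{r\to\infty,\ r\in\mathbb Q}\varphi(x+r)$$
exists. The function $\alpha$ is subadditive, vanishes on $\mathbb Q$, and satisfies
$$\alpha\le\varphi\quad\text{on }K_+.\tag{8}$$
For rational $r>|x|$, the Leibniz rule gives
$$\varphi(r^2-x^2)=r\big[\varphi(r-x)+\varphi(r+x)\big]+x\big[\varphi(r-x)-\varphi(r+x)\big].\tag{9}$$
Dividing by $r$ and letting $r\to\infty$ gives $\alpha(-x)=-\alpha(x)$. Being odd and subadditive, $\alpha$ is additive, hence $\mathbb Q$-linear.

The first bracket in (9) is at least $\varphi(2r)=0$. Dropping it and letting $r\to\infty$ gives $\alpha(x^2)\le2x\alpha(x)$. Therefore
$$B(x,y)=\tfrac12\big(x\alpha(y)+y\alpha(x)-\alpha(xy)\big)$$
is symmetric and $\mathbb Q$-bilinear, with $B(x,x)\ge0$. Each matrix $(B(x_i,x_j))$ is positive semidefinite on rational vectors, hence on real vectors. So there are a real Hilbert space $\mathcal H$ and a map $d\colon K\to\mathcal H$ with $\langle dx,dy\rangle=B(x,y)$. Biadditivity of $B$ gives $\|d(x+y)-dx-dy\|^2=0$, so $d$ is additive.

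### Step 3: $d$ is a derivation

Work in the commutative $\mathbb R$-algebra $\mathbb R\otimes_{\mathbb Q}K$. For $x\in K$ write
$$\hat x=1\otimes x,\qquad\delta x=\hat x-x,$$
where an unadorned number denotes a real scalar. Define an $\mathbb R$-linear functional $L$ by $L(\hat x)=-\alpha(x)/2$. Then $L(\delta x\,\delta y)=B(x,y)$, so
$$L\Big(\big(\textstyle\sum_it_i\,\delta x_i\big)^2\Big)=\big\|\sum_it_i\,dx_i\big\|^2\qquad(t_i\in\mathbb R).\tag{10}$$
Direct expansion gives
$$\hat y\,\delta x=\delta(xy)-x\,\delta y,\qquad\delta x\,\delta y=\delta(xy)-x\,\delta y-y\,\delta x.\tag{11}$$
Fix $x\in K$ and define a $\mathbb Q$-linear function on $K$ by
$$\Lambda(z)=L\big(\hat z\,(\delta x)^2\big)=-\tfrac12\big(\alpha(x^2z)-2x\alpha(xz)+x^2\alpha(z)\big).$$
By (10) and (11), $\Lambda(y^2)\ge0$ for all $y\in K$.

**Claim.** $\Lambda\ge0$ on $K_+$.

Grant the claim for the moment. Then $\Lambda$ is monotone and $\mathbb Q$-linear, so $\Lambda(z)=z\Lambda(1)$. By (10) and (11),
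$$\|d(xy)-x\,dy-y\,dx\|^2=L\big((\delta y)^2(\delta x)^2\big)=\Lambda(y^2)-2y\Lambda(y)+y^2\Lambda(1)=0.$$
Thus $d$ is a derivation.

*Proof of the claim.* For $K=\mathbb R$ it is immediate, because positive numbers are squares. For general $K$ we first prove:

$(*)$ *For fixed $e\in K$ and $v_0,\dots,v_m\in K_+$, the numbers $\alpha(e/W)$ are bounded as $W$ ranges over the rational convex combinations of the $v_j$.*

Choose an integer $N$ with $Nv_j+e>0$ for all $j$, and put $V=NW+e$. By (8),
$$\alpha(e/W)=\alpha(V/W)\le\varphi(V/W)=\frac{\varphi(V)}W-\frac{V\varphi(W)}{W^2}.$$
By (7), $\varphi(V)\le\max_j\varphi(Nv_j+e)$. By (8), $\varphi(W)\ge\alpha(W)\ge\min_j\alpha(v_j)$. Both $V$ and $W$ stay in a compact subset of $(0,\infty)$. Hence $\alpha(e/W)$ is bounded above. Replacing $e$ by $-e$ proves $(*)$.

Now fix $z\in K_+$ and put $w_k=1+\frac kn(z-1)$ for $0\le k\le n$. Since $\frac{k+1}{w_{k+1}}-\frac k{w_k}=\frac1{w_kw_{k+1}}$, we have
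$$\frac1z=\frac1n\sum_{k=0}^{n-1}\frac1{w_kw_{k+1}}=\frac1{4n}\sum_{k=0}^{n-1}\left[\Big(\frac1{w_k}+\frac1{w_{k+1}}\Big)^2-\frac1{n^2}\,\frac{(z-1)^2}{w_k^2w_{k+1}^2}\right].$$
Each $w_k^2w_{k+1}^2$ is a rational convex combination of $1,z,\dots,z^4$. By $(*)$ and the formula for $\Lambda$, we have $\Lambda\big((z-1)^2/(w_k^2w_{k+1}^2)\big)\le C_0$, with $C_0$ independent of $k$ and $n$. Since $\Lambda$ is nonnegative on squares, $\Lambda(1/z)\ge-C_0/(4n^2)$. Letting $n\to\infty$ proves the claim.

### Step 4: identify $\varphi$

Put $\varphi_0(x)=\alpha(x)+\|dx\|^2/x$. By the definition of $B$ and by Step 3,
$$\alpha(xy)=x\alpha(y)+y\alpha(x)-2\langle dx,dy\rangle,\qquad\frac{\|d(xy)\|^2}{xy}=x\frac{\|dy\|^2}y+y\frac{\|dx\|^2}x+2\langle dx,dy\rangle.$$
So $\varphi_0$ is Leibniz. Consequently $\mu(x)=(\varphi(x)-\varphi_0(x))/x$ satisfies $\mu(xy)=\mu(x)+\mu(y)$. By (8),
$$\mu(w)\ge-\|dw/w\|^2\qquad(w\in K_+).$$
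Fix $x\in K_+$ and $t\in\mathbb Q_+$, and put $x_k=x+kt$. For $w=x_k/x_{k+1}$ we have $dw/w=(1/x_k-1/x_{k+1})\,dx$. These coefficients are positive, are at most $t/x^2$, and have sum at most $1/x$. Hence
$$\mu(x)=\sum_{k=0}^{n-1}\mu(x_k/x_{k+1})+\mu(x_n)\ge-\|dx\|^2\Big(\frac t{x^3}+\frac1{x_n^2}\Big).$$
Letting $n\to\infty$ and then $t\to0$ gives $\mu(x)\ge0$. Since $\mu(1/x)=-\mu(x)$, it follows that $\mu=0$. Finally,
$$I(p)=\sum_i\varphi_0(p_i)=\alpha(1)+\Phi_d(p)=\Phi_d(p).$$
This proves Theorem A. ∎

### Proof of Corollary 1

(1) The first assertion is clear from the definition of $\Phi_d$, and $\ker d$ is a subfield. If $x\in K$ has minimal polynomial $P$ over $\ker d$, then $0=d(P(x))=P'(x)\,dx$, so $dx=0$.

Conversely, let $k$ be algebraically closed in $K$, and let $T$ be a transcendence basis of $K/k$. In characteristic zero, a $k$-derivation $K\to K$ can be prescribed arbitrarily on a transcendence basis, and is determined by those values. Let $D_t$, for $t\in T$, be the partial derivatives. For each $x$ only finitely many $D_tx$ are nonzero. So $dx=(D_tx)_{t\in T}$ defines a derivation into $\ell^2(T)$ that vanishes on $k$.

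If $x\notin k$, then $x$ is transcendental over $k$, so some $k$-derivation $D$ has $Dx=1$. Since $D=\sum_tD(t)D_t$, we get $dx\ne0$. Thus $\ker d=k$.

(2) By (6), the condition says that $\mathbb Q(A)\subseteq\ker d$. Apply (1) to the algebraic closure of $\mathbb Q(A)$ in $K$.

(3) By (6), $y\,h(y)\to\|dx\|^2$ as $y\to0^+$ within $x+\mathbb Q$. So the condition forces $d=0$. The converse is clear. ∎

## 4. Proof of Theorem B

By (6), the function $h$ of $F_{c,d}$ is bounded below. Suppose it is also bounded above on a large set $A$. Then $d$ is bounded on $A-A$, which contains a neighbourhood of $0$ by the theorems of Steinhaus and Piccard. As $d$ is $\mathbb Q$-periodic, it is bounded on $\mathbb R$. Being additive, it is zero.

For the main implication, suppose that $h\ge-M$ on a large set $A$, where $M\ge0$. Rewrite (1) as
$$h(x)=h(y)+(1-y)h(z)-(1-x)h(t),\qquad y=(1-x)t,\quad z=\frac x{1-y},\tag{12}$$
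for $x,t\in(0,1)$. Both $\partial y/\partial t$ and $\partial z/\partial t$ are positive.

**A lower bound on an interval.** Suppose first that $A$ has positive measure. Let $a\in(0,1)$ be a density point of $A$. Put $x_0=a(1-a)$ and $t_0=a/(1-x_0)\in(0,1)$, so that $y=z=a$ at $(x_0,t_0)$. Let $J\subset(0,1)$ be a compact interval with $t_0$ in its interior, and put
$$T_x=\{t\in J:\ y(x,t)\in A,\ z(x,t)\in A\}.$$
These sets are measurable, and $T_{x_0}$ has density 1 at $t_0$. The measure $|T_x|$ is continuous in $x$: approximate $1_A$ in $L^1$ by continuous functions, and use the locally uniform lower bounds on the two $t$-derivatives. Hence $|T_x|\ge\eta>0$ for all $x$ near $x_0$.

The sets $E_N=\{t\in J:h(t)\le N\}$ need not be measurable. However, they increase to $J$, and Lebesgue outer measure is continuous along increasing unions. So some $E_N$, with $N\ge0$, has outer measure greater than $|J|-\eta$. This set meets $T_x$ for every $x$ near $x_0$. For those $x$, (12) gives $h(x)\ge-2M-N$.

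In the Baire case, choose $a$ in an open interval in which $A$ is comeagre. For $J$ small and $x$ near $x_0$, the set $T_x$ is comeagre in $J$. Some $E_N$ is nonmeagre, so the same conclusion follows.

**A global lower bound.** Let $U\subseteq(0,1)$ be the set of points near which $h$ is bounded below. It is open, nonempty and invariant under $x\mapsto1-x$.

It is also closed under products. Given $u,v\in U$, fix $t=(1-v)/(1-uv)$ in (12). For $x$ near $uv$, the point $y$ is near $1-v$ and $z$ is near $u$, so $uv\in U$.

If $(a,b)\subseteq U$, then the intervals $(a^n,b^n)$ lie in $U$ and cover some interval $(0,\rho)$. Hence $(1-\rho,1)\subseteq U$. Taking powers again gives $U=(0,1)$.

By compactness, $h\ge-M_1$ on $[\frac13,\frac12]$ for some $M_1\ge0$. Put $M_2=M_1+|h(\frac12)|$. For $x\le\frac13$ and $t=\frac12$ we have
$$y\in[\tfrac13,\tfrac12],\qquad 1-y\le\tfrac23,\qquad\tfrac32x\le z\le\tfrac12.$$
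By (12), $h(z)\ge-3M_2$ therefore implies $h(x)\ge-3M_2$. Iterating $x\mapsto z$ reaches $[\frac13,\frac12]$ in finitely many steps. Thus $h\ge-3M_2$ on $(0,\frac12]$, and by symmetry on $[0,1]$.

**Reduction to Theorem A.** By (2), Lemma 3 applies to $I$ with constant $3M_2$. Apply it to $p^{\otimes n}$, divide by $n$, and let $n\to\infty$. This gives
$$I+\frac{3M_2}{\ln2}H\ge0.$$
The left side defines a nonnegative loss, and Theorem A completes the proof. ∎

## 5. Proof of Theorem C

### 5.1 Stability of homogeneous cocycles

**Proposition 4.** *Let $G\colon(0,\infty)^2\to\mathbb R$ be homogeneous, with $|\partial G(x,y,z)|\le\varepsilon(x+y+z)$. Then there is a homogeneous cocycle $G'$ with $|G-G'|(x,y)\le4\varepsilon(x+y)$.*

The proof inverts a Laplacian on cochains, as in Hodge theory. Since $G$ need not be measurable, we integrate using an invariant mean, a tool brought into stability theory by Székelyhidi.

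*Proof.* **An integral.** By Hahn–Banach, there is a linear functional $\ell$ on the bounded, compactly supported functions on $\mathbb R$ that lies between the lower and upper Darboux integrals. The group of maps $g(m)=s_gm+t_g$, with $s_g>0$, is solvable. It therefore has a left-invariant mean on all its bounded functions [Day]. Define $\int u$ to be the mean of the bounded function $g\mapsto s_g\,\ell(u\circ g)$.

This functional is linear and again lies between the Darboux integrals. By invariance of the mean, $s_g\int u\circ g=\int u$. We write $\int_a^bu(m)\,dm$ for $\int u1_{[a,b]}$. Values at finitely many points do not affect it.

**A homotopy formula.** For a tuple $\sigma=(a_0,\dots,a_k)$ of reals, let $[\sigma]$ be its convex hull, $|\sigma|$ its diameter, and $\sigma_i$ the tuple with $a_i$ omitted. For an alternating function $\beta$ of finitely many real variables, define
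$$\partial\beta(\sigma)=\sum_i(-1)^i\beta(\sigma_i),\qquad Q\beta(\sigma)=\int_{[\sigma]}\beta(m,\sigma)\,dm.$$
The second definition requires $\beta$ to be bounded on bounded sets. Both operators preserve the class of such alternating functions, and $\partial\partial=0$. Hence $\square=Q\partial+\partial Q$ commutes with $\partial$.

Let $\beta$ have $k+1\ge3$ variables, and let $a_0<\dots<a_k$. We have
$$\partial\beta(m,\sigma)=\beta(\sigma)-\sum_i(-1)^i\beta(m,\sigma_i).$$
Also $[\sigma_i]=[\sigma]$ for $0<i<k$, so those terms cancel in $\square\beta(\sigma)$. What remains is
$$\square\beta(\sigma)=|\sigma|\,\big(\beta(\sigma)-T\beta(\sigma)\big),\tag{13}$$
where
$$T\beta(\sigma)=\frac1{|\sigma|}\left(\int_{a_0}^{a_1}\beta(m,a_1,\dots,a_k)\,dm+\int_{a_{k-1}}^{a_k}\beta(a_0,\dots,a_{k-1},m)\,dm\right).$$
We extend $T\beta$ to all tuples by alternation.

**Contraction.** Let $\mathcal C^k$ be the Banach space of alternating functions of $k+1$ variables such that
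$$\beta(s\sigma+t)=s\beta(\sigma)\quad(s>0,\ t\in\mathbb R),\qquad\|\beta\|:=\sup_{|\sigma|>0}\frac{|\beta(\sigma)|}{|\sigma|}<\infty.$$
Then $\partial\mathcal C^k\subseteq\mathcal C^{k+1}$. By the change-of-variables rule for our integral, $T$ preserves the first condition.

Let $k\ge2$ and $|\sigma|=1$, and put $x=a_1-a_0$ and $z=a_k-a_{k-1}$. Then $x+z\le1$, and
$$|T\beta(\sigma)|\le\|\beta\|\Big(x-\frac{x^2}2+z-\frac{z^2}2\Big)\le\frac34\|\beta\|.$$
So $1-T$ is invertible on $\mathcal C^k$, with inverse of norm at most 4. By (13), $\square$ is injective on $\mathcal C^k$.

**Conclusion.** Regard $G$ as the alternating function of three variables with value $G(a_1-a_0,a_2-a_1)$ at $a_0<a_1<a_2$. The two meanings of $\partial G$ then agree. By hypothesis, $\omega=\partial G$ lies in $\mathcal C^3$ and $\|\omega\|\le\varepsilon$. Also $\partial\omega=0$.

The function $\gamma(\sigma)=Q\omega(\sigma)/|\sigma|$, taken to be $0$ when $|\sigma|=0$, lies in $\mathcal C^2$ and has norm at most $\varepsilon$. Put $\beta=(1-T)^{-1}\gamma$. Then $\|\beta\|\le4\varepsilon$ and $\square\beta=Q\omega$. Hence
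$$\square\,\partial\beta=\partial\,\square\beta=\partial Q\omega=\square\,\omega.$$
Injectivity on $\mathcal C^3$ gives $\partial\beta=\omega$. Take $G'=G-\beta$. ∎

### 5.2 Proof of part 1

Define $\Delta$ by (4). It is homogeneous, but need not be symmetric. The hypothesis says that
$$R(x,y;z):=\Delta(x,y+z)+\Delta(y,z)-\Delta(y,x+z)-\Delta(x,z)$$
satisfies $|R(x,y;z)|\le\varepsilon(x+y+z)$. Put
$$G_z(x,y)=\Delta(x,y+z)+\Delta(y,z)-\Delta(x+y,z).$$
Direct expansion gives three identities:
$$G_z(x,y)-G_z(y,x)=R(x,y;z),\tag{14}$$
$$G_{z+w}(x,y)-G_z(x,y)=R(x,w;y+z)+R(y,w;z)-R(x+y,w;z),\tag{15}$$
$$G_z(y,u)-G_z(x+y,u)+G_z(x,y+u)-G_{z+u}(x,y)=0.\tag{16}$$

Let $G(x,y)=\limsup_{z\to0^+}G_z(x,y)$. This function is homogeneous. By (15), it is finite and
$$|G-G_z|(x,y)\le3\varepsilon(x+y+z).\tag{17}$$
Inserting (17) in (16) and letting $z\to0$ gives $|\partial G(x,y,u)|\le12\varepsilon(x+y+u)$. By (14), $|G(x,y)-G(y,x)|\le\varepsilon(x+y)$.

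Proposition 4 gives a homogeneous cocycle $G'$ within $48\varepsilon(x+y)$ of $G$. The transpose of a cocycle is a cocycle. Hence
$$\Delta_0(x,y)=\tfrac12\big(G'(x,y)+G'(y,x)\big)$$
is a symmetric homogeneous cocycle within $49\varepsilon(x+y)$ of $G$. By Lemma 2, $\Delta_0(x,1-x)=\varphi(x)+\varphi(1-x)$ for some Leibniz $\varphi$.

Put $\Delta_1=\Delta-\Delta_0$. The cocycle identity for $\Delta_0$ and (17) give
$$|\Delta_1(x,y+z)+\Delta_1(y,z)-\Delta_1(x+y,z)|=|G_z-\Delta_0|(x,y)\le52\varepsilon(x+y+z).$$
Let $\kappa(t)=\Delta_1(1-t,t)$, and take $(x,y,z)=(1-t,\ t(1-s),\ st)$ with $s,t\in(0,1)$. Then
$$|\kappa(t)+t\kappa(s)-\kappa(st)|\le52\varepsilon.$$
Interchanging $s$ and $t$ and subtracting gives $|(1-s)\kappa(t)-(1-t)\kappa(s)|\le104\varepsilon$. Now put $s=\frac12$, $t=1-x$ and $a=2\kappa(\frac12)$. We obtain
$$|h(x)-\varphi(x)-\varphi(1-x)-ax|\le208\,\varepsilon.\tag{18}$$
The function $\varphi(x)+\varphi(1-x)+ax$ solves (1). ∎

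### 5.3 Proof of part 2

All implied constants below are absolute. Define $I$ and $h$ from $F$ as before. Approximate functoriality gives
$$F(f\colon p\to q)=I(p)-I(q)+O(\varepsilon),\qquad F(\mathrm{id})\le\varepsilon.$$
Since $F\ge0$, it also gives $F\le2\varepsilon$ on isomorphisms. So $I$ is isomorphism-invariant up to $O(\varepsilon)$, and is $O(\varepsilon)$ on one-point spaces. Approximate convex linearity then gives
$$I(r)=h(\lambda)+\lambda I(p)+(1-\lambda)I(q)+O(\varepsilon)\quad\text{if }r\cong\lambda p\oplus(1-\lambda)q.\tag{19}$$
The three-point computations of Section 2 show that $h(0)$ and $h(1)$ are $O(\varepsilon)$, and that $h$ satisfies (1) with error $O(\varepsilon)$. Also $h(x)=h(1-x)+O(\varepsilon)$.

Apply (18). Approximate symmetry forces $a=O(\varepsilon)$, so
$$h(x)=\varphi(x)+\varphi(1-x)+O(\varepsilon)\qquad(0\le x\le1).$$
Since $h\ge0$, the binary function of the exact loss (5) is bounded below. By Theorem B, that loss is some $F_{c,d}$. Evaluating at $1/2$ gives $c\ge-O(\varepsilon)$. We may therefore replace $c$ by $\max(c,0)$, and $h$ remains within $O(\varepsilon)$ of the binary function of $F_{c,d}$.

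By (19), Lemma 3 applies to both $\pm(I-I_{c,d})$ with $M=O(\varepsilon)$. Thus
$$|I(p)-I_{c,d}(p)|=O(\varepsilon)\,(1+H(p)).$$
The estimate for $F$ follows because $H(q)\le H(p)$. If $h$ is bounded on a large set, then so is the binary function of $F_{c,d}$, and $d=0$ by Theorem B.

**Sharpness.** Let $\varepsilon>0$. Choose a nondecreasing, $\varepsilon$-Lipschitz function $g$ on $[0,\infty)$ with
$$g(0)=0,\qquad\liminf_{t\to\infty}\frac{g(t)}t=0,\qquad\limsup_{t\to\infty}\frac{g(t)}t=\varepsilon.$$
For instance, alternate the slopes $0$ and $\varepsilon$ on rapidly lengthening intervals. Put
$$I(p)=\sum_{p_i>0}p_i\,g(-\ln p_i),\qquad F(f\colon p\to q)=I(p)-I(q).$$
This $F$ is continuous and functorial. It is nonnegative because $p_i\le q_{f(i)}$. Moreover,
$$0\le I(\lambda p\oplus(1-\lambda)q)-\lambda I(p)-(1-\lambda)I(q)\le\varepsilon S(\lambda)\le\varepsilon,$$
so (F2) holds with error at most $\varepsilon$.

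On the map from the uniform $n$-point space to a point, $F$ equals $g(\ln n)$, while $F_{c,d}$ equals $c\ln n$. For every $c$,
$$\limsup_{n\to\infty}\frac{|g(\ln n)-c\ln n|}{\ln n}\ge\frac\varepsilon2.$$
An error of order $\varepsilon H(p)$ is therefore unavoidable. ∎

## References

[AD] J. Aczél and Z. Daróczy, *On Measures of Information and Their Characterizations*, Academic Press, 1975.

[BFL] J. C. Baez, T. Fritz and T. Leinster, A characterization of entropy in terms of information loss, *Entropy* 13 (2011), 1945–1957.

[CT] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[Day] M. M. Day, Amenable semigroups, *Illinois J. Math.* 1 (1957), 509–544.

[Di] G. T. Diderrich, Boundedness on a set of positive measure and the fundamental equation of information, *Publ. Math. Debrecen* 33 (1986).

[DK] Z. Daróczy and I. Kátai, Additive zahlentheoretische Funktionen und das Mass der Information, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* 13 (1970).

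[DM] Z. Daróczy and Gy. Maksa, Nonnegative information functions, *Colloq. Math. Soc. János Bolyai* 21 (1979).

[G1] E. Gselmann, Recent results on the stability of the parametric fundamental equation of information, arXiv:1307.0657.

[G2] E. Gselmann, Hyperstability of a functional equation, arXiv:1307.0631.

[GM1] E. Gselmann and Gy. Maksa, The Shannon field of non-negative information functions, *Sci. Math. Jpn.* 69 (2009).

[GM2] E. Gselmann and Gy. Maksa, Some functional equations related to the characterizations of information measures and their stability, arXiv:1307.0816.

[JKT] B. Jessen, J. Karpf and A. Thorup, Some functional equations in groups and rings, *Math. Scand.* 22 (1968), 257–265.

[La] J. Lawrence, The Shannon kernel of a non-negative information function, *Aequationes Math.* 23 (1981).

[Lee] P. M. Lee, On the axioms of information theory, *Ann. Math. Statist.* 35 (1964), 415–418.

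[Lei] T. Leinster, *Entropy and Diversity: The Axiomatic Approach*, Cambridge University Press, 2021.

[LMZ] J. Lawrence, G. Mess and F. Zorzitto, Near derivations and information functions, *Proc. Amer. Math. Soc.* 76 (1979), 117–122.

[M1] Gy. Maksa, On near derivations, *Proc. Amer. Math. Soc.* 81 (1981), 406–408.

[M2] Gy. Maksa, The stability of the entropy of degree alpha, *J. Math. Anal. Appl.* 346 (2008).

[Mat] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mo] A. Morando, A stability result concerning Shannon entropy, *Aequationes Math.* 62 (2001).
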